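\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}

\title[Generic Monopoles]{Generic Monopoles, Nodal Curves and Transcendence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every charge $n$ the spectral curves of $SU(2)$
monopoles are Zariski dense in their linear system, so that the
$(n-1)^2$ Ercolani-Sinha constraints have no algebraic consequence.
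It follows that a very general monopole has a smooth spectral curve
with simple Jacobian, and that for $n\ge3$ its Nahm data cannot be
expressed by elliptic functions or by abelian functions of lower
genus. We also determine all algebraic relations between the
coefficients of the curve and its periods.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A BPS monopole is a finite energy solution of the Bogomolny equation
$*F=D\Phi$ on $\RR^3$. We take the gauge group to be $SU(2)$ and the
Higgs field to have unit length at infinity. Hitchin \cite{h82,h83}
showed that a monopole of charge $n$ is determined by its spectral
curve, an algebraic curve in $T\PP^1$ of arithmetic genus $(n-1)^2$.
The equation of such a curve has $n^2+2n$ real coefficients, whereas
monopoles depend on $4n-1$ parameters. The missing $(n-1)^2$
conditions go back to Corrigan and Goddard \cite{cg}. They were
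expressed as conditions on periods by Ercolani and Sinha \cite{es},
and in the form used here by Houghton, Manton and Rom\~ao \cite{hmr}.

These constraints are customarily called transcendental, but this
leaves two basic questions open. The first is whether any part of
them is algebraic: does some nonzero polynomial in the coefficients
vanish for every monopole? The second is whether theta functions of
genus $(n-1)^2$ are really needed. The constraints single out a cycle
on the curve, and one might hope that they force the Jacobian to
split. In the presence of symmetry the genus can indeed be lowered.
The Platonic monopoles reduce to elliptic curves \cite{hmm,hs,be}, and
monopoles with cyclic symmetry of order $n$ reduce to hyperelliptic
curves of genus $n-1$ \cite{sut,br10}.

For $n=2$ the first question is answered by Hurtubise's formula for
the curve \cite{hur83}. For general $n$ the closest result we know of
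is arithmetic: Braden \cite{br18} deduced from a theorem of
W\"ustholz that a smooth spectral curve of charge $n\ge2$ is never
defined over $\overline\QQ$. This provides one transcendental
coefficient. It does not exclude that all but one of the constraints
are algebraic, nor that the Jacobian always splits.

Here we answer both questions for all charges. No nonzero polynomial
vanishes on all spectral curves (Theorem \ref{dense}). In particular
the $n^2+2n$ coefficients of almost every monopole are algebraically
independent. After recalling the constraints (section 2) we use the
affine Toda description of cyclic monopoles \cite{sut,br10} to produce
a path of monopoles whose rescaled curves tend to a nodal union of $n$
rational curves (section 3). Near that curve the constraints can be
solved for the parameters that open the nodes, with no symmetry
assumed (section 4). That the curves of well separated monopoles
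approach such unions, and do so exponentially fast, is known from work
of Atiyah and Hitchin \cite{ah} and Bielawski \cite{bi98,bi08}. We
need more, because the leading exponential terms do satisfy
$\binom{n-1}{2}$ multiplicative relations. We magnify the first
correction to these relations by a second limit, and then apply Ax's
theorem on the exponential function \cite{ax} (section 5). The one
explicit calculation required is given in the Appendix. Section 6
shows that a very general monopole has simple Jacobian, that its Nahm
data admit no reduction of genus, and that the Ercolani-Sinha
constraints and Riemann's bilinear relations account for all algebraic
relations among coefficients and periods. A short discussion ends the
paper.

\section{Spectral Curves}

Fix $n\ge2$ and put $g=(n-1)^2$. Let $(\eta,\zeta)$ denote the point
$\eta\,d/d\zeta$ of $T\PP^1$, and let $\cA$ be the complex affine
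space, of dimension $n^2+2n$, of polynomials
\[
P(\eta,\zeta)=\eta^n+a_1(\zeta)\eta^{n-1}+\dots+a_n(\zeta),\qquad
\deg a_r\le 2r .
\]
Each $P$ defines a compact connected curve $S_P\subset T\PP^1$.
Reversing oriented lines gives the real structure
$\sigma(\eta,\zeta)=(-\bar\eta/\bar\zeta^2,-1/\bar\zeta)$, and $P$ is
called real if
\begin{equation}\label{real}
\overline{P\circ\sigma}=(-1)^n\zeta^{-2n}P .
\end{equation}
The real polynomials constitute a real form $\cA_\RR$ of $\cA$. For
$R\in\CC^*$ we write
\[
(R\cdot P)(\eta,\zeta)=R^nP(\eta/R,\zeta).
\]
The lines through $x\in\RR^3$ form the \emph{star} $\eta=p_x(\zeta)$,
where
\[
p_x(\zeta)=(x^1+ix^2)-2x^3\zeta-(x^1-ix^2)\zeta^2 .
\]
We use the same formula for $x\in\CC^3$. The discriminant of $p_x$ is
$4\,x\cdot x$.

We shall use the following standard facts
\cite{h82,h83,don,hur85}; see also \cite{ah} and \cite[\S3]{hmm}.
\begin{itemize}
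\item[\bf M1] The framed monopoles of charge $n$ form a connected real
analytic manifold $M_n$ of dimension $4n$. The spectral curve defines
a real analytic map $\Pi:M_n\to\cA_\RR$ whose nonempty fibres are
circles. The line bundle with transition function $e^{-2\eta/\zeta}$
is trivial on every spectral curve.
\item[\bf M2] $M_n$ is diffeomorphic to the space of rational
functions of degree $n$ vanishing at infinity. The denominator is
$P(z,0)$, where $P$ is the spectral polynomial. Up to a change of
framing, rotations about the $x^3$-axis act by rotating $z$.
\item[\bf M3] A monopole has Nahm data. These are skew-hermitian
$n\times n$ matrices $T_1,T_2,T_3$, analytic for $0<s<2$, satisfying
$\dot T_1=[T_2,T_3]$ and its cyclic permutations, with simple poles at
the ends whose residues form an irreducible representation of
$su(2)$. The spectral polynomial is $\det(\eta+A(\zeta))$, where
\[
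A(\zeta)=X-2H\zeta-X^*\zeta^2,\qquad X=T_1+iT_2,\quad H=iT_3 .
\]
\end{itemize}

Suppose that $S_P$ has at worst nodes. Its regular differentials are
\begin{equation}\label{diff}
\omega=\frac{\beta\,\eta^{n-2}+\beta_1(\zeta)\eta^{n-3}+\dots
+\beta_{n-2}(\zeta)}{\partial P/\partial\eta}\,d\zeta,
\qquad \deg\beta_j\le2j .
\end{equation}
They form a space of dimension $g$. They are holomorphic at smooth
points, and have at most simple poles, with opposite residues, on the
two branches at a node. We write $\beta(\omega)$ for the leading
coefficient. If $\eta_i$ and $\omega_i$ are the restrictions of $\eta$
and $\omega$ to the sheets over the $\zeta$-line, Lagrange
interpolation gives
\begin{equation}\label{trace}
\sum_{i=1}^n\eta_i\,\omega_i=\beta(\omega)\,d\zeta .
\end{equation}

For smooth curves the next lemma is the Ercolani-Sinha constraint,
together with the reality property found in \cite{hmr}. We include a
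proof because we must allow nodes.

\begin{lemma}\label{ES}
Let $R>0$ and $R\cdot P\in\Pi(M_n)$, and suppose $S_P$ has at worst
nodes. There is an integral $1$-cycle $c$ in the smooth part of $S_P$
such that
\begin{equation}\label{es}
\oint_c\omega=-2R\,\beta(\omega)
\end{equation}
for all regular differentials $\omega$. Moreover the intersection
numbers satisfy $c\cdot\sigma(\delta)=c\cdot\delta$ for every loop
$\delta$ in the smooth part avoiding $\zeta=0,\infty$.
\end{lemma}

\begin{proof}
By {\bf M1} there are nowhere vanishing holomorphic functions $f_0$ on
$S_P\cap\{\zeta\ne\infty\}$ and $f_\infty$ on $S_P\cap\{\zeta\ne0\}$
with $f_0=e^{-2R\eta/\zeta}f_\infty$. Let $\chi(\zeta)$ be smooth, of
compact support, and equal to $1$ near $0$. Then
$F=e^{-2R\chi\eta/\zeta}f_\infty$ is a continuous map $S_P\to\CC^*$,
smooth on the normalization. By (\ref{trace}),
\[
\int_{S_P}\frac{dF}{F}\wedge\omega
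=-2R\,\beta(\omega)\int_\CC\bar\partial\chi\wedge\frac{d\zeta}{\zeta}
=4\pi iR\,\beta(\omega).
\]
Let $c$ be a regular level set of $\arg F$ containing no node. Off $c$
there is a single valued $\log F$, so by Stokes' theorem the left side
equals $\pm2\pi i\oint_c\omega$. (The two contributions from a node
cancel, as $\log F$ has one value there and the residues are
opposite.) With a suitable orientation of $c$ this is (\ref{es}).

Up to a fixed sign, $c\cdot\delta$ is the winding number of $F$ along
$\delta$, which is also that of $f_0$ and of $f_\infty$. The functions
$f_0\,\overline{f_\infty\circ\sigma}$ and
$f_\infty\,\overline{f_0\circ\sigma}$ agree where both are defined, so
they are constant. Hence $f_0$ winds along $\delta$ as $f_\infty$ does
along $\sigma(\delta)$.
\end{proof}

On a smooth curve the periods embed $H_1(S_P,\ZZ)$ as a lattice. The
class of $c$ is therefore determined by (\ref{es}), and is locally
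constant in any continuous family of pairs $(R,P)$ as in the lemma
with $S_P$ smooth.

\medskip
\noindent{\bf The case $n=2$.} Up to a Euclidean motion the smooth
spectral curves are \cite{hur83,hmr}
\[
\eta^2+\tfrac14K(\sin\theta)^2\,
(\zeta^4-2\cos2\theta\,\zeta^2+1)=0,
\]
with $K$ the complete elliptic integral. There is one constraint, and
Zariski density amounts to the fact that $K$ is not an algebraic
function.

\section{The Polygonal Limit}

For $R>0$ take the monopole with rational map $1/(z^n-R^n)$, and
translate it along the $x^3$-axis so that it is centred. By {\bf M2}
it is invariant under rotation through $2\pi/n$. Write its spectral
polynomial as $R\cdot P_R$. Then $P_R$ depends continuously on $R$,
and $P_R(\eta,0)=\eta^n-1$. We shall find its limit as $R\to\infty$.

Braden \cite[Theorem 3.1]{br10} proved that every charge $n$ monopole
with this symmetry is given by Sutcliffe's ansatz \cite{sut}. That is,
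after a unitary change of basis its Nahm data have the form
\[
H=\operatorname{Diag}(H_1,\dots,H_n),\qquad
X=\sum_{j\in\ZZ/n}X_jE_{j,j+1}.
\]
Nahm's equations read $\dot X=[H,X]$ and $\dot H=\frac12[X,X^*]$, so
\[
\dot X_j=(H_j-H_{j+1})X_j,\qquad 2\dot H_j=|X_j|^2-|X_{j-1}|^2 .
\]
Centring means $\sum H_j=0$, and $\det(\eta+X)=\eta^n-R^n$ means
$\prod X_j=(-R)^n$. The phases of the $X_j$ are constant. After
conjugating by a constant diagonal unitary matrix we may thus write
$X_j=-Re^{d_j/2}$, where $d_j=q_j-q_{j+1}$ for real functions $q_j$
with $\sum q_j=0$. Then $\dot q_j=2H_j$ and we have the affine Toda
equations
\begin{equation}\label{toda}
\ddot q_j=R^2\big(e^{d_j}-e^{d_{j-1}}\big),\qquad 0<s<2 .
\end{equation}

We bound $q$ by the comparison argument of Keller and Osserman. Put
$f=\frac12|q|^2$. Since $\sum d_j=0$,
\[
\ddot f\ge R^2\sum_jd_je^{d_j}=R^2\sum_jd_j(e^{d_j}-1)\ge
\tfrac16R^2(\max_jd_j)^4\ge\gamma R^2f^2,
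\]
where $\gamma>0$ depends only on $n$. The function
\[
f_1(s)=\frac{6}{\gamma R^2}
\Big((s-\tfrac14)^{-2}+(\tfrac74-s)^{-2}\Big)
\]
satisfies $\ddot f_1\le\gamma R^2f_1^2$ on $(\frac14,\frac74)$ and is
infinite at both ends. So $f-f_1$ cannot have a positive maximum, and
$f\le f_1$. Hence $q=O(1/R)$ on $[\frac12,\frac32]$, and there
$\ddot q=O(R)$ by (\ref{toda}). Taylor's formula on an interval of
length $1/R$ now gives $\dot q(1)=O(1)$.

At $s=1$, therefore, $A(\zeta)/R$ tends to
$-\Sigma+\Sigma^{-1}\zeta^2$, where $\Sigma=\sum E_{j,j+1}$ is the
cyclic shift. Diagonalizing $\Sigma$ we obtain the following.

\begin{lemma}\label{polygon}
As $R\to\infty$, $P_R$ tends to $P_\infty=\prod_j(\eta-p_{x^0_j})$,
where $x^0_j=(\cos\frac{2\pi j}n,\sin\frac{2\pi j}n,0)$ are the
vertices of a regular polygon.
\end{lemma}

\section{Opening the Nodes}

We now study all curves near $P_\infty$, symmetric or not. Let
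$x=(x_1,\dots,x_n)\in(\CC^3)^n$ be near $x^0$ and write $p_i=p_{x_i}$.
Let $r_{ij}=r_{ji}$ be the square root of $(x_i-x_j)\cdot(x_i-x_j)$
near $r^0_{ij}=|x^0_i-x^0_j|$. At the two roots of $p_i-p_j$ its
derivative is $\pm2r_{ij}$. We label the roots $\zeta_{ij}$ and
$\zeta_{ji}$ by
\begin{equation}\label{label}
(p_i-p_j)'(\zeta_{ij})=2r_{ij}.
\end{equation}
For the polygon they lie on the unit circle. No three vertices are
collinear, so no three stars meet. The union of the stars thus has
$n(n-1)$ nodes and no other singularity. We index the nodes by ordered
pairs $\nu=ij$ with $i\ne j$. For real $x$ the involution $\sigma$
preserves each star and exchanges the nodes $ij$ and $ji$.

By the Morse lemma with parameters, for $P$ near $P_\infty$ there are
coordinates $u,v$ near the node $\nu=ij$, depending holomorphically on
$P$, in which
\[
P=uv-t_\nu(P).
\]
We arrange that for $P_\infty$ the $i$th star is $v=0$. The curve
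$S_P$ consists of $n$ spheres with holes, which we call the sheets,
joined by the necks $uv=t_\nu$. Its only singularities are nodes in
the necks with $t_\nu=0$.

At $P_\infty$ we have $dt_\nu(\dot P)=-\dot P(\nu)$. If all these
numbers vanish then $\dot P(p_i(\zeta),\zeta)$ is the product of
$\prod_{j\ne i}(p_i-p_j)$ with a quadratic, and these $n$ quadratics
determine $\dot P$. As $\dim\cA=3n+n(n-1)$, the $dt_\nu$ are
independent, and $\{t=0\}$ is the $3n$-dimensional family of unions of
stars. Extending the functions $x$ off this family, we obtain
holomorphic coordinates $(x,t)$ on $\cA$ near $P_\infty$. We write
$P(x,t)$ for the corresponding polynomial.

If $P$ is real then by (\ref{real}) the number $-\overline{t_{ji}}$ is
the critical value of $(-1)^n\zeta^{-2n}(uv-t_{ij})$ near the node
$ij$. The critical point has $u,v=O(t_{ij})$. Consequently
\begin{equation}\label{compare}
C^{-1}|t_{ij}|\le|t_{ji}|\le C|t_{ij}|\qquad\text{for real }P.
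\end{equation}

Next we describe the differentials. Let $\delta_{ij}$ be a small
positively oriented loop about $\zeta_{ij}$ on the $i$th sheet, and
put $\rho_{ij}=\frac1{2\pi i}\oint_{\delta_{ij}}\omega$. By Cauchy's
theorem on each sheet, $\rho$ lies in the $g$-dimensional space
\[
Z=\Big\{\rho\in\CC^{n(n-1)}:\ \sum_{j\ne i}(\rho_{ij}-\rho_{ji})=0
\text{ for all }i\Big\}.
\]
When $t=0$ we have
\[
\omega_i=\sum_{j\ne i}\Big(\frac{\rho_{ij}}{\zeta-\zeta_{ij}}
-\frac{\rho_{ji}}{\zeta-\zeta_{ji}}\Big)d\zeta .
\]
So $\omega\mapsto\rho$ is an isomorphism onto $Z$ for $t=0$, and hence
for small $t$. Denote its inverse by $\rho\mapsto\omega_\rho$ and put
\[
a(\rho;x,t)=\beta(\omega_\rho).
\]
This is linear in $\rho$ and holomorphic in $(x,t)$. As $p_i-p_j$ is
quadratic, (\ref{label}) gives
$(p_i-p_j)/(\zeta-\zeta_{ij})=\frac12(p_i-p_j)'+r_{ij}$. On
substituting in (\ref{trace}) the derivative terms cancel because
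$\rho\in Z$, and we find
\begin{equation}\label{a0}
a(\rho;x,0)=\sum_{i\ne j}\rho_{ij}\,r_{ij}.
\end{equation}

The periods have the usual expansion near a nodal curve
\cite[Ch.~III]{fay}, which we recall. In the neck $\nu$ we have
$\omega_\rho=\sum_{k,l\ge0}f_{kl}u^kv^l\,du/u$, with coefficients
holomorphic in $(x,t)$, and $\rho_\nu=\sum_kf_{kk}t_\nu^k$. If
$t_\nu\ne0$, the integral across the neck from $u=u_0$ to $v=u_0$,
for a fixed small $u_0$, is
\[
\rho_\nu\log\frac{t_\nu}{u_0^2}+\sum_{k\ne l}f_{kl}\,
\frac{t_\nu^ku_0^{\,l-k}-t_\nu^lu_0^{\,k-l}}{k-l}.
\]
Prolong this path at both ends to base points on the two sheets. The
integral remains $\rho_\nu\log t_\nu$ plus a function holomorphic near
$(x^0,0)$. Now let $c$ be an integral cycle in the smooth part, which
crosses the neck $ij$ from sheet $i$ to sheet $j$ with multiplicity
$m_{ij}$. Necessarily $m_\nu=0$ if $t_\nu=0$. The cycle $c$ is
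homologous to the corresponding sum of prolonged paths plus an
integral combination of the $\delta_\nu$. So the constraint (\ref{es})
says that for all $\rho\in Z$
\begin{equation}\label{expand}
\sum_\nu\rho_\nu(m_\nu\log t_\nu+2\pi ik_\nu)+h(m,\rho;x,t)
+2R\,a(\rho;x,t)=0 .
\end{equation}
Here $k_\nu\in\ZZ$, the function $h$ is bilinear in $(m,\rho)$ and
holomorphic near $(x^0,0)$, and $m_\nu\log t_\nu$ is read as zero when
$m_\nu=0$.

We apply this to the curves $P_R$, for which $x\to x^0$ and $t\to0$ by
Lemma \ref{polygon}. The loop $\sigma(\delta_{ij})$ runs negatively
about $\zeta_{ji}$ on the $i$th sheet, so it has the same intersection
number with $c$ as $\delta_{ji}$. By Lemma \ref{ES},
\[
m_{ij}=m_{ji}.
\]
Take $\rho_{ij}=\rho_{ji}=1$ and all other entries zero. The real part
of (\ref{expand}), with (\ref{a0}), gives
\begin{equation}\label{size}
m_{ij}\log|t_{ij}t_{ji}|=-4R\,(r^0_{ij}+o(1))+O(|m|),
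\end{equation}
where $|m|=\max|m_\nu|$. Applied to a pair attaining this maximum,
(\ref{size}) shows that $|m|=o(R)$, because $t\to0$. The right side of
(\ref{size}) is then negative for every pair once $R$ is large. It
follows that every $m_\nu$ is positive and every $t_\nu$ is nonzero.

Thus $S_{P_R}$ is smooth for large $R$, and the class of $c$ is
locally constant. With continuous branches of the logarithms, the
integers $m_\nu$ and $k_\nu$ are then independent of $R$. We fix these
values from now on. By (\ref{compare}) and (\ref{size}),
\begin{equation}\label{decay}
m_\nu\log|t_\nu|=-2R\,r_\nu^0+o(R)\qquad\text{along }P_R .
\end{equation}

We can now solve the constraints. Extend linear forms on $Z$ to
$\CC^{n(n-1)}$ by a fixed projection onto $Z$. This gives holomorphic
functions $\alpha_\nu(x,t)$ and $h_\nu(x,t)$, with
$\alpha_\nu(x,0)=0$, such that for $\rho\in Z$
\[
a(\rho)=\sum_\nu\rho_\nu(r_\nu+\alpha_\nu),\qquad
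h(m,\rho)+2\pi i\sum_\nu\rho_\nu k_\nu=\sum_\nu\rho_\nu h_\nu .
\]
The annihilator of $Z$ consists of the vectors
$(\varphi_i-\varphi_j)$. So (\ref{expand}) holds if and only if there
is a vector $\varphi\in\CC^n$, made unique by setting $\varphi_n=0$,
with
\begin{equation}\label{phi}
m_{ij}\log t_{ij}+2R\,(r_{ij}+\alpha_{ij})+h_{ij}
=\varphi_i-\varphi_j .
\end{equation}
Along $P_R$ we have $\Re\varphi=o(R)$ by (\ref{decay}). Put
\begin{equation}\label{w}
\varepsilon=\frac1R,\qquad \tau=Rt,\qquad
w_{ij}=R\exp\frac{\varphi_i-\varphi_j-2R\,r_{ij}(x)}{m_{ij}} .
\end{equation}
Then (\ref{phi}) implies
\begin{equation}\label{tau}
\tau_\nu\,e^{E_\nu(x,\varepsilon,\tau)}=w_\nu,\qquad
E_\nu=\frac{2\varepsilon^{-1}\alpha_\nu(x,\varepsilon\tau)
+h_\nu(x,\varepsilon\tau)}{m_\nu}.
\end{equation}
Because $\alpha_\nu(x,0)=0$, each $E_\nu$ is holomorphic in a full
neighbourhood of $(x^0,0,0)$. By the implicit function theorem,
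(\ref{tau}) has a unique small solution
$\tau=\tau(x,\varepsilon,w)$, holomorphic on a polydisc about
$(x^0,0,0)$. Along $P_R$ both $\tau$ and $w$ tend to zero, so these
curves are given by this solution.

Consider the convex domain of dimension $4n$
\[
\cD=\big\{(R,x,\varphi):\ \Re R>R_0,\ |\Im R|<\kappa\Re R,\
|x-x^0|<\kappa,\ |\Re\varphi_i|<\kappa\Re R\big\}.
\]
For $\kappa$ small, $w$ is exponentially small in $\Re R$ on $\cD$.
For $R_0$ large we may therefore define a holomorphic map
\[
\Psi:\cD\to\cA,\qquad
\Psi(R,x,\varphi)=R\cdot P\big(x,\varepsilon\,\tau(x,\varepsilon,w)\big),
\]
with $\varepsilon$ and $w$ given by (\ref{w}).

\begin{lemma}\label{continue}
If a polynomial $Q$ on $\cA$ vanishes on $\Pi(M_n)$, then $Q\circ\Psi$
vanishes identically on $\cD$.
\end{lemma}

\begin{proof}
Fix a large $R_*$ and a monopole $\mu_*$ with
$\Pi(\mu_*)=R_*\cdot P_{R_*}$. For $(R,\mu)\in\RR\times M_n$ near
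$(R_*,\mu_*)$ the curve of $R^{-1}\cdot\Pi(\mu)$ is smooth, and its
cycle $c$ is the continuation of that of $P_{R_*}$. So (\ref{phi})
defines a smooth map $\Lambda(R,\mu)=(R,x,\varphi)\in\cD$ with
$\Psi(\Lambda(R,\mu))=\Pi(\mu)$.

The fibres of $\Pi$ are circles, so $\Pi$ has rank $4n-1$ on a dense
open set. There the differential of $(R,\mu)\mapsto(R,\Pi(\mu))$ has
an image of real dimension $4n$. This image is tangent to
$\RR\times\cA_\RR$, so its complex span has complex dimension $4n$.
The map factors as $\Lambda$ followed by the holomorphic map
$(R,\Psi)$. Hence the image of $d\Lambda$ spans the tangent space of
$\cD$ over $\CC$. If a holomorphic function vanishes on the image of
this open set under $\Lambda$, so do its first derivatives, and by
induction all its derivatives. As $\cD$ is connected,
$Q\circ\Psi=0$.
\end{proof}

\section{Zariski Density}

Let $Z^-$ be the lattice of integral $\rho\in Z$ with
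$\rho_{ij}=-\rho_{ji}$. It is the cycle lattice of the complete graph
on $n$ vertices, and has rank $\binom n2-(n-1)$. For $\rho\in Z^-$ the
leading term (\ref{a0}) vanishes. The next term is the linear form
\[
b_\rho(\tau)=\sum_\nu\frac{\partial a}{\partial t_\nu}(\rho;x,0)\,
\tau_\nu .
\]
In the Appendix we prove:

\begin{lemma}\label{variation}
For almost every real $x$ near $x^0$, the form $b_\rho$ is nonzero for
every nonzero $\rho\in Z^-$.
\end{lemma}

We also need Ax's theorem \cite[Theorem 3]{ax}. \emph{If
$Y_1,\dots,Y_k$ are holomorphic functions on a connected open subset
of $\CC^d$, linearly independent over $\QQ$ modulo constants, then}
\begin{equation}\label{axthm}
\trdeg_\CC\CC(Y_1,\dots,Y_k,e^{Y_1},\dots,e^{Y_k})\ge
k+\operatorname{rank}(dY_1,\dots,dY_k).
\end{equation}

Suppose that a nonzero polynomial $Q$ vanishes on $\Pi(M_n)$. Write
$Q(R\cdot P)=\sum_{l=0}^DR^lQ_l(P)$ and define
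\begin{equation}\label{G}
G(x,\varepsilon,\tau)=\sum_{l=0}^D\varepsilon^{D-l}\,
Q_l\big(P(x,\varepsilon\tau)\big).
\end{equation}
This function is holomorphic near $(x^0,0,0)$. It is not identically
zero, since for fixed $\varepsilon\ne0$ it is $\varepsilon^DQ$
evaluated on an open subset of $\cA$.

The distances $r_{ij}$, $i<j$, are linearly independent real analytic
functions on the connected space of distinct points of $\RR^3$,
because they are singular on different diagonals. We may therefore fix
a real $x$, as close to $x^0$ as we wish, with three properties:
\begin{itemize}
\item[(i)] $G(x,\cdot,\cdot)$ is not identically zero;
\item[(ii)] the numbers $r_{ij}$, $i<j$, are linearly independent over
$\QQ$;
\item[(iii)] the conclusion of Lemma \ref{variation} holds.
\end{itemize}
Indeed each property fails only on a set of measure zero. We shall
reach a contradiction in three steps.

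\medskip
\noindent{\bf Separating the exponentials.} Introduce $\binom n2$
variables $y_{ij}=y_{ji}$, and put
\[
w_{ij}(y,\varphi)=y_{ij}\,e^{(\varphi_i-\varphi_j)/m_{ij}},\qquad
G_\varphi(\varepsilon,y)=
G\big(x,\varepsilon,\tau(x,\varepsilon,w(y,\varphi))\big).
\]
For fixed $\varphi$ this is a convergent series
$\sum_Ig_I(\varepsilon)y^I$ near $(\varepsilon,y)=0$. By Lemma
\ref{continue} and (\ref{w}) it vanishes when
\[
y_{ij}=\varepsilon^{-1}e^{-\lambda_{ij}/\varepsilon},\qquad
\lambda_{ij}=2r_{ij}/m_{ij}>0,
\]
for all small $\varepsilon>0$. By (ii) the numbers $I\cdot\lambda$ are
distinct, and only finitely many lie below any bound. If some $g_I$ is
not identically zero, choose such an $I$ with $I\cdot\lambda$ least.
Its term is at least a constant times
$\varepsilon^Ke^{-I\cdot\lambda/\varepsilon}$ in modulus, for some
$K$. By Cauchy's estimates the other terms sum to
$O(e^{-(I\cdot\lambda+\theta)/\varepsilon})$ for some $\theta>0$. This
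is impossible. Hence $G_\varphi(\varepsilon,y)=0$ with $\varepsilon$
and $y$ \emph{independent} variables.

\medskip
\noindent{\bf The second limit.} We may now let $\varepsilon\to0$ with
$y$ fixed. In (\ref{G}) the variable $\tau$ occurs only through
$\varepsilon\tau$, so the coefficient of each power of $\varepsilon$
is a polynomial in $\tau$. By (i),
\[
G(x,\varepsilon,\tau)=\varepsilon^L\big(G_0(\tau)+O(\varepsilon)\big)
\]
for some $L\ge0$ and some nonzero \emph{polynomial} $G_0$. Dividing
$G_\varphi$ by $\varepsilon^L$ and setting $\varepsilon=0$, we get
\begin{equation}\label{G0}
G_0(\hat\tau)=0,\qquad\text{where }\
\hat\tau(y,\varphi)=\tau\big(x,0,w(y,\varphi)\big).
\end{equation}
Here $(y,\varphi)$ ranges over a polydisc about the origin of
dimension $d=\binom n2+n-1$. The map $\hat\tau$ has rank $d$ wherever
all $y_{ij}\ne0$, since $w(y,\varphi)$ does.

\medskip
\noindent{\bf Applying Ax's theorem.} For $\rho\in Z^-$ we have
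$\prod_\nu w_\nu(y,\varphi)^{m_\nu\rho_\nu}=1$. The $y_{ij}$ cancel by
antisymmetry, and the $\varphi_i$ cancel because $\rho\in Z$. Equation
(\ref{tau}) at $\varepsilon=0$ therefore gives
\begin{equation}\label{exprel}
\prod_\nu\hat\tau_\nu^{\,m_\nu\rho_\nu}
=C_\rho\,e^{-2b_\rho(\hat\tau)},
\end{equation}
with a nonzero constant $C_\rho$. Choose a basis $\rho^1,\dots,\rho^k$
of $Z^-$ and put $Y_l=-2b_{\rho^l}(\hat\tau)$. Both $Y_l$ and
$e^{Y_l}$ belong to the field $\CC(\hat\tau)$ generated by the
components of $\hat\tau$.

To first order in $y$, each $\hat\tau_{ij}$ is a nonzero constant
times $y_{ij}e^{(\varphi_i-\varphi_j)/m_{ij}}$. These $n(n-1)$
functions are linearly independent, so no nonzero linear form in
$\hat\tau$ is constant. By (iii) the $Y_l$ are linearly independent
over $\QQ$ modulo constants. If $r$ is the rank of their
differentials, (\ref{axthm}) shows that $\CC(Y,e^Y)$ has transcendence
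degree at least $k+r$.

Choose $d-r$ components of $\hat\tau$ whose differentials are
independent modulo the $dY_l$. They are algebraically independent over
$\CC(Y,e^Y)$, since the differential of a function algebraic over a
field of functions lies in the span of the differentials of that
field. Hence
\[
\trdeg_\CC\CC(\hat\tau)\ge k+d=n(n-1).
\]
(For $n=2$ we have $k=0$ and Ax's theorem is not needed.) So all
$n(n-1)$ components of $\hat\tau$ are algebraically independent,
contradicting (\ref{G0}).

No such $Q$ exists. Moreover $Q\circ\Pi$ is real analytic on the
connected manifold $M_n$, so for $Q\ne0$ its zero set is nowhere dense
and has measure zero. We have proved our main result.

\begin{theorem}\label{dense}
For every $n\ge2$ the spectral curves of the charge $n$ monopoles are
Zariski dense in the $(n^2+2n)$-dimensional space $\cA$. The same
holds for the monopoles in any subset of $M_n$ of positive measure.
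\end{theorem}

Say that a property holds for a \emph{very general} monopole if it
holds off a countable union of proper real analytic subsets of $M_n$.
There are only countably many polynomials with rational coefficients.
So the $n^2+2n$ real coefficients of the curve of a very general
monopole are algebraically independent over $\QQ$.

\section{Jacobians and Periods}

Theorem \ref{dense} transfers properties of the general curve in $\cA$
to the general monopole. We first find the monodromy of the full
family by the classical argument of Lefschetz theory.

Let $\Delta\subset\cA$ be the set of singular curves. Being singular
at a given point of $T\PP^1$ imposes three independent affine
conditions on $P$. So $\Delta$ is the image of an affine bundle over
$T\PP^1$, and is irreducible. Near $P_\infty$ it is the hypersurface
$\prod t_\nu=0$, whose general point is a curve with one node. The
monodromy group $\Gamma$ of $H_1(S_P,\QQ)$ over $\cA\setminus\Delta$
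is therefore generated by the transvections in the vanishing cycles,
and these cycles form one orbit up to sign.

Their span $V$ contains the $\delta_\nu$, which span a Lagrangian
subspace. So the space $V^\perp$ of invariants is isotropic. By the
theorem of the fixed part \cite[\S4.1]{del71} it is a Hodge
substructure, on which the intersection form is nondegenerate. Hence
$V^\perp=0$. A nonzero invariant subspace thus pairs nontrivially with
some vanishing cycle, so it contains that cycle and then all of them.
Now a Lie subalgebra of $\mathfrak{sp}_{2g}$ which acts irreducibly,
and is generated by maps $z\mapsto(z\cdot\delta)\delta$, is the whole
of $\mathfrak{sp}_{2g}$ \cite[Lemme 5.11]{del74}. Therefore $\Gamma$
is Zariski dense in $Sp_{2g}$.

The curves whose Jacobian has a nonscalar endomorphism form a
countable union of closed algebraic subsets of $\cA\setminus\Delta$
\cite{cdk}. Each is proper, for otherwise a subgroup of finite index
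in $\Gamma$ would commute with such an endomorphism. Together with
Theorem \ref{dense} this gives the following.

\begin{theorem}\label{simple}
The spectral curve $S$ is smooth off a proper real analytic subset of
$M_n$. For a very general monopole $\End\Jac(S)=\ZZ$. In particular
$\Jac(S)$ is a simple abelian variety of dimension $(n-1)^2$.
\end{theorem}

This rules out any reduction of genus. Call a meromorphic function of
$s$ \emph{of lower genus} if it has the form $f(\exp sv)$, where $f$
is a rational function on a connected commutative algebraic group of
dimension less than $(n-1)^2$ and $v$ is in its Lie algebra. For
$n\ge3$ this class includes $s$, exponentials and elliptic functions.
It also includes abelian functions of any curve of smaller genus,
restricted to a line.

\begin{theorem}\label{nahm}
For a very general monopole of charge $n\ge3$, the function
$\Tr T_3(s)^2$ is transcendental over the field generated by all
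functions of lower genus.
\end{theorem}

\begin{proof}
Take $S$ smooth with $J=\Jac(S)$ simple. The matrix polynomials
$A(\zeta)$ with curve $S$, modulo conjugation, form a variety
isomorphic to the complement of a theta divisor in $J$ \cite{bea}, and
Nahm's flow is linear on $J$ \cite{h83}. So
$\Tr T_3(s)^2=f(\exp sU)$ for a rational function $f$ on $J$. By
{\bf M3} this has a pole at $s=0$, so $f$ is not constant and
$U\ne0$.

Finitely many functions of lower genus come from a single
one-parameter subgroup $\exp sv$ in a product $B$ of groups of
dimension less than $g$. Let $K\subset J\times B$ be the Zariski
closure of $\{(\exp sU,\exp sv)\}$, and let $K'$ be its image in $B$.
As $J$ is simple, $K$ maps onto $J$, and $K\cap J$ is finite or all of
$J$. If it were finite, $K'$ would map onto $J/(K\cap J)$. This is
impossible, since every simple abelian subquotient of $B$ has
dimension less than $g$. So $K=J\times K'$. An algebraic relation
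along the one-parameter subgroup would extend to $K$. But the
nonconstant function $f$ on $J$ is transcendental over $\CC(K')$.
\end{proof}

Finally we consider the periods. Fix a small ball $\Omega\subset M_n$
of monopoles with smooth curves, and identify their cohomology groups
with that of one curve $S_*$. Let $\mathcal P$ be the algebraic
variety of pairs $(P,\iota)$, where $P\in\cA\setminus\Delta$ and
\[
\iota:H^1_{dR}(S_P)\to H^1(S_*,\CC)
\]
is an isomorphism preserving the cup product. It is a principal
$Sp_{2g}$-bundle over $\cA\setminus\Delta$. In bases, $\iota$ is a
$2g\times2g$ matrix satisfying Riemann's bilinear relations for
differentials of the first and second kinds. The actual periods give a
real analytic map $\Omega\to\mathcal P$. By Lemma \ref{ES} its image
lies in
\[
\mathcal W=\big\{(P,\iota)\in\mathcal P:\
\iota(\omega)(c)=-2\beta(\omega)
\text{ for all holomorphic }\omega\big\}.
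\]

\begin{theorem}\label{periods}
The image of $\Omega$ is Zariski dense in $\mathcal W$. Thus the
bilinear relations and the Ercolani-Sinha constraints imply every
algebraic relation between the coefficients and the periods. As
functions on $\Omega$, these generate a field of transcendence degree
$4n-1+g(2g+1)$.
\end{theorem}

\begin{proof}
The equations of $\mathcal W$ confine the functional
$\iota(\cdot)(c)$ to a $g$-dimensional affine space not containing
zero. The group $Sp_{2g}$ is transitive on nonzero vectors, with
connected stabilizer. So $\mathcal W$ is irreducible, of dimension
\[
n^2+2n-g+\dim Sp_{2g}=4n-1+g(2g+1).
\]

Let $\mathcal L\subset\mathcal P$ be the leaf obtained by analytic
continuation of the periods over $\cA\setminus\Delta$. We use the
Ax-Schanuel theorem for periods \cite[\S1.2]{bt}, which also follows
from \cite{bcfn}. Since $\Gamma$ is Zariski dense in $Sp_{2g}$ it
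states the following. If $W\subset\mathcal P$ is an irreducible
subvariety, and $U$ is a component of $W\cap\mathcal L$ with
$\dim W-\dim U<\dim Sp_{2g}$, then $U$ projects into a proper
algebraic subvariety of $\cA$.

Let $W\subset\mathcal W$ be the Zariski closure of the image of
$\Omega$. It is irreducible by analyticity. Let $U$ be a component of
$W\cap\mathcal L$ containing the image of a nonempty open subset of
$\Omega$. The projection of $U$ contains a $(4n-1)$-dimensional
submanifold of $\cA_\RR$, so $\dim U\ge4n-1$. That projection is
Zariski dense by Theorem \ref{dense}. Hence
$\dim W\ge4n-1+\dim Sp_{2g}$, and $W=\mathcal W$.
\end{proof}

\section{Discussion}

Monopole spectral curves have codimension $(n-1)^2$ among real curves,
yet no polynomial equation distinguishes them from other curves in
their linear system. None of the Ercolani-Sinha constraints can be
traded for an algebraic one, even locally. Reductions to elliptic or
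Toda curves are confined, for $n\ge3$, to a subset of measure zero in
the moduli space. Cyclic symmetry was needed in the proof only to
place one path of genuine monopoles near a nodal curve. In particular
we never had to verify Hitchin's nonsingularity condition for a curve
satisfying the constraints.

Our results concern the general monopole. They do not decide whether a
given monopole has simple Jacobian, and so they complement the theorem
of \cite{br18}, which applies to every smooth spectral curve. Nor do
they determine the Zariski closure of the monopoles with a prescribed
symmetry. There the distances $r_{ij}$ satisfy rational relations, and
a finer version of Lemma \ref{variation} would be required.

\appendix

\section{Proof of Lemma \ref{variation}}

We may suppose $n\ge3$, since otherwise $Z^-=0$. Let $x$ be real and
let $\rho\in Z^-$ satisfy $b_\rho=0$. By (\ref{a0}) the function
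$a(\rho)=\beta(\omega_\rho)$ vanishes on $\{t=0\}$. So its full
differential on $\cA$ vanishes at $(x,0)$. We test this on a
deformation which opens a single node.

Euclidean motions act on $T\PP^1$. They preserve the labelling
(\ref{label}), and they preserve $\beta(\omega)$, as one sees from
(\ref{trace}) for rotations and from (\ref{diff}) for translations. We
may therefore calculate in a frame in which
\[
p_1=r\zeta,\qquad p_2=-r\zeta,\qquad
p_k=z_k-2x_k^3\zeta-\bar z_k\zeta^2\quad(k>2),
\]
where $r=r_{12}$. Then $\zeta_{12}=0$ and $\zeta_{21}=\infty$. Each
$z_k$ is nonzero, because no three points are collinear. The argument
of $z_k$ is the azimuth of $x_k$ about the line through $x_1$ and
$x_2$. For almost every $x$ the numbers $\bar z_k/z_k$ are linearly
independent over $\QQ$, and the same holds with any other pair in
place of $1,2$. Assume this. In particular the $z_k$ are distinct, so
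no node on the $k$th star lies over $\zeta=\infty$.

Consider the family
\[
P_\xi=(\eta^2-r^2\zeta^2-\xi)\prod_{k>2}(\eta-p_k).
\]
The node $12$ is opened. All other nodes persist, and the residues of
$\omega_\rho$ at them are independent of $\xi$. We evaluate
$\beta(\omega_\rho)$ by letting $\zeta\to\infty$ in (\ref{trace}). On
the two sheets of the conic we have $\eta\sim\pm r\zeta$, and
$\omega_\rho$ has a pole of fixed residue at $\zeta=\infty$. Their
contribution is thus independent of $\xi$. On the $k$th star
$\omega_\rho=\sum_\mu\operatorname{res}_\mu\,d\zeta/(\zeta-\zeta_\mu)$,
summed over the nodes $\mu$ on that star, and the residues add to
zero. Therefore
\begin{equation}\label{betaxi}
\beta(\omega_\rho)=\text{const}-\sum_{k>2}\bar z_k
\sum_\mu\operatorname{res}_\mu\,\zeta_\mu(\xi).
\end{equation}

The nodes on the $k$th star which move are the four roots of
$(p_k-p_1)(p_k-p_2)=\xi$. At $\xi=0$ two of them are $\zeta_{k1}$ and
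$\zeta_{1k}$, with residues $\rho_{k1}$ and $-\rho_{1k}=\rho_{k1}$. At
these points $p_k-p_2=2r\zeta$, while $(p_k-p_1)'$ equals $2r_{1k}$
and $-2r_{1k}$ respectively. They contribute
\[
\frac{\rho_{k1}}{4r\,r_{1k}}
\Big(\frac1{\zeta_{k1}}-\frac1{\zeta_{1k}}\Big)
=-\frac{\rho_{k1}}{2r\,z_k}
\]
to the derivative of the inner sum in (\ref{betaxi}). Here we used
$\zeta_{k1}\zeta_{1k}=-z_k/\bar z_k$ and
$-\bar z_k(\zeta_{k1}-\zeta_{1k})=2r_{1k}$. At the other two roots
$p_k-p_1=-2r\zeta$, and the same calculation gives
$\rho_{k2}/(2rz_k)$. Altogether
\[
\frac{d}{d\xi}\Big|_{\xi=0}\beta(\omega_\rho)
=\frac1{2r}\sum_{k>2}(\rho_{k1}-\rho_{k2})\,\frac{\bar z_k}{z_k}.
\]

This derivative vanishes, so $\rho_{k1}=\rho_{k2}$ for all $k>2$. The
same argument for the other pairs shows that $\rho_{ki}$ does not
depend on $i\ne k$. But $\sum_{i\ne k}\rho_{ki}=0$ for $\rho\in Z^-$.
Hence $\rho=0$, and the lemma is proved.

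\end{document}
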